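\documentclass{amsart}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\usepackage{amssymb}
\newcommand{\reals}{{\bf R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{On critical points and local extrema of eigenfunctions on $\reals^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35J05, 35B38. Secondary: 42B10, 58J50}

\begin{abstract}
We prove that every bounded solution of $\Delta u+u=0$ in $\reals^2$ has
infinitely many critical points, as conjectured by Eremenko, Jakobson and
Nadirashvili. In fact it has at least $cR$ local extrema in the disc of radius
$R$, for arbitrarily large $R$. This order of growth is optimal. For solutions
tending to zero at infinity we find the best asymptotic constant, which is $2/\pi$.
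\end{abstract}

\maketitle

\section{Critical points and local extrema}

Eigenfunctions of the Laplace--Beltrami operator on a surface, magnified to the
scale of their wavelength, are modeled by solutions of the Helmholtz equation
\begin{equation}\label{helm}
u_{xx}+u_{yy}+u=0 .
\end{equation}
Magnification at the points of largest modulus produces bounded solutions.
By a {\em solution} we always mean a real solution of \eqref{helm} in the whole
plane, not identically zero. We write $z=(x,y)$, use polar coordinates
$(r,\theta)$, and put $B_R=\{|z|\le R\}$. Let $N(R)$ be the number of points
of $B_R$ at which $u$ has a local extremum, strict or not. The value
$N(R)=\infty$ is allowed; it occurs for $\cos x$ and for $J_0(r)$.

Eremenko, Jakobson and Nadirashvili \cite[\S3]{EJN} found a bounded solution
with two nodal domains, and conjectured that nevertheless every bounded solution
has infinitely many critical points. The conjecture is the planar model of Yau's
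question \cite[Problem 76]{Yau} on the growth of the number of critical points of
eigenfunctions. On special tori this number can stay bounded \cite{JN}. Gu and Yau
\cite{GY} recently proved that it tends to infinity on all other closed
orientable surfaces, and Xie, Yau and Zhang \cite{XYZ} obtained there a lower
bound linear in the frequency. The conjecture is recalled in \cite{GY}, where
planar limits are studied under energy bounds inherited from the closed surface.
A general bounded solution comes with no such bounds. For random solutions with
sufficiently smooth Fourier density, Enciso, Peralta-Salas and Romaniega
\cite{EPR} showed that the number of critical points in $B_R$ grows linearly.

We prove the conjecture in a stronger form.

\begin{theorem}\label{thm1}
Every solution with $u=o(r^{1/2})$, $r\to\infty$, has infinitely many local
extrema. If $u=O(r^\gamma)$, where $0\le\gamma<1/2$, then
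$$\limsup_{R\to\infty}N(R)/R^{1-\gamma}>0 .$$
In particular, $\limsup N(R)/R>0$ for every bounded solution.
\end{theorem}

\begin{theorem}\label{thm2}
Let $u$ be a solution which tends to zero at infinity. Then either
$\limsup N(R)/R=\infty$, or
\begin{equation}\label{sharp}
N(R)\ge\frac2\pi R-O(1),\qquad R\to\infty .
\end{equation}
\end{theorem}

The local extrema of $J_1(r)\sin\theta$ are the points where $\theta=\pm\pi/2$ and
$J_1'(r)=0$, so for this solution $N(R)=2R/\pi+O(1)$. Thus the linear order in
Theorem \ref{thm1} and the constant in Theorem \ref{thm2} are best possible.

\begin{remark}
Some restriction on growth is necessary. The solution $y\cos x$ has no local
extrema, and $e^{\epsilon y}\cos(x\sqrt{1+\epsilon^2})$ has no critical points
if $\epsilon\ne0$. We do not know the best exponent in place of $1/2$. Neither do
we know whether $\limsup$ can be replaced by $\liminf$ in Theorem \ref{thm1}, or
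whether Theorem \ref{thm2} holds for all bounded solutions.
\end{remark}

Both theorems come from one statement. When $N(R)$ is finite for all $R$, we
denote the points of local extremum by $z_j$.

\begin{theorem}\label{thm3}
Inequality \eqref{sharp} holds for every solution such that
\begin{equation}\label{hyp}
u=o(r^{1/2}),\qquad N(R)=O(R),\qquad \sum_{z_j\in B_R}|u(z_j)|=o(R).
\end{equation}
\end{theorem}

{\em Proof of Theorems \ref{thm1} and \ref{thm2}.} A counterexample to either
assertion of Theorem \ref{thm1} would satisfy \eqref{hyp} and $N(R)=o(R)$,
contrary to \eqref{sharp}. If $u\to0$ and $N(R)=O(R)$, then \eqref{hyp} holds
again, and we obtain Theorem \ref{thm2}. \qed
\vspace{.1in}

The proof of Theorem \ref{thm3} is based on the expression
\begin{equation}\label{defF}
F=u_{xxxx}u_{yyyy}-4u_{xxxy}u_{xyyy}+3u_{xxyy}^2 .
\end{equation}
It is the quadratic invariant of the binary quartic form $d^4u$, so it does not
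depend on the choice of Cartesian coordinates. In this section we estimate the
$L^1$ norm of $F$ in terms of the local extrema. In section \ref{sec:inf} we recover
$u$ from $F$ by a linear integral formula, and deduce that \eqref{hyp} forces $u$
to behave at infinity like a circular wave. In section \ref{sec:count} we count
the extrema on the crests of this wave.

We put $\la z\ra=1+|z|$. The notation $X\lesssim Y$ means $X\le CY$, where $C$ may
depend on $u$, except in Lemma \ref{lem:point}. We often use the interior
estimates, which bound the derivatives of a solution at a point by its $L^2$ norm
in the unit disc around this point.

Let $P=u^2+|\nabla u|^2$, and let $\varphi=\arg(u_x+iu_y)$, which is locally
defined away from the critical points. By \eqref{helm},
\begin{equation}\label{CR}
\begin{aligned}
P_x&=2(u_yu_{xy}-u_xu_{yy})=-2|\nabla u|^2\varphi_y,\\
P_y&=2(u_xu_{xy}-u_yu_{xx})=2|\nabla u|^2\varphi_x .
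\end{aligned}
\end{equation}
We set
$$D=|\nabla u|^2|\nabla\varphi|^2=\frac{|\nabla P|^2}{4|\nabla u|^2},$$
so that $|\nabla\sqrt P|^2\le D\le|\nabla^2u|^2$ almost everywhere.
The relations \eqref{CR} appear in \cite[(2.6)]{XYZ}. Identity \eqref{index} below
is a localized form of \cite[Proposition 2.2]{GY}. Its last term has no counterpart
on a closed surface. For a bounded solution we only know a priori that this term
is $O(R)$ in a disc of radius $R$, even if there are no critical points at all, and
this is the main difficulty of the planar problem.

\begin{lemma}\label{lem:energy}
Suppose that $N(R)<\infty$ for all $R$, and let $E_K^*=\{K/8\le|z|\le8K\}$. Then
for large $K$,
$$\int_{K/4\le|z|\le4K}D\lesssim\sum_{z_j\in E_K^*}u(z_j)^2+\frac1K\int_{E_K^*}u^2 .$$
\end{lemma}

{\em Proof.} At a critical point with $u\ne0$ the Hessian has nonzero trace. By the
splitting lemma, $u=c\pm s^2+q(t)$ in suitable analytic coordinates, where
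$q\equiv0$ or $q=\pm t^k$, $k\ge2$. The first possibility gives a curve of extrema and
is excluded. At a critical point with $u=0$ the leading Taylor term is a harmonic
polynomial of degree $k\ge2$, and the index of $\nabla u$ is $1-k$. Hence all
critical points are isolated, and the index is $1$ at the extrema and nonpositive
at the other critical points.

Next we show that for a square $Q$ with sides of length $1$ parallel to the axes,
and the concentric disc $Q^*$ of radius $10$,
\begin{equation}\label{jensen}
\int_Q|\nabla\varphi|<\infty,\qquad \int_QP|\nabla\varphi|\lesssim\int_{Q^*}u^2 .
\end{equation}
Let $I=[-1/2,1/2]$. If $G\not\equiv0$ is holomorphic in the disc of radius $4$
and $|G|\le M$, then
\begin{equation}\label{onevar}
\int_I\Big|\Im\frac{G'}{G}\Big|+\int_I\log\frac M{|G|}\lesssim1+\log\frac{M}{\max_I|G|}.
\end{equation}
Indeed, by Jensen's inequality the right side bounds the number of zeros in the
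disc of radius $2$. Each Blaschke factor of this disc contributes $O(1)$ to the
left side, and Harnack's inequality applies to the zero-free part.

We may assume that $Q=I\times I$. The function $G=u_x+iu_y$ extends
holomorphically in either variable to the disc of radius $4$, with a bound
$M\lesssim\|u\|_{L^2(Q^*)}$. Let $\mu=\max_Q|G|=|G(x_0,y_0)|$. Applying
\eqref{onevar} on the horizontal segments, and then on the segment $x=x_0$, we get
$$\int_Q|\varphi_x|\lesssim1+\int_I\log\frac M{|G(x_0,y)|}\,dy\lesssim1+\log\frac M\mu .$$
The same holds for $\varphi_y$. Testing \eqref{helm} against a bump function in $Q$
shows that a weighted mean of $u$ is $O(\mu)$. Hence $P\lesssim\mu^2$ on $Q$, and
\eqref{jensen} follows because $\mu^2(1+\log(M/\mu))\le M^2$.

Now let $\eta$ be a smooth function with $0\le\eta\le1$ and
$|\nabla\eta|\lesssim1/K$, equal to $1$ for $K/4\le|z|\le4K$ and supported in
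$K/6\le|z|\le6K$. By \eqref{CR}, $dP\wedge d\varphi=-2D\,dx\wedge dy$. We apply
Stokes' theorem to $\eta P\,d\varphi$ outside small discs around the critical
points. As $\nabla\varphi$ is locally integrable, their radii $\rho$ can be sent
to zero so that $\rho\oint|d\varphi|\to0$. This gives
\begin{equation}\label{index}
2\int\eta D=2\pi\sum_{\nabla u(z)=0}{\rm ind}(z)\,\eta(z)u(z)^2+\int P\,d\eta\wedge d\varphi .
\end{equation}
It remains to drop the terms with nonpositive index and use \eqref{jensen}. \qed
\vspace{.1in}

Both $F$ and $D$ vanish for $u=\sin x$. Under a perturbation of size $\epsilon$, the
function $F$ is of order $\epsilon$, while $D$ is of order $\epsilon^2$ at most
points. However, $D$ concentrates near the crests of the wave, and this is enough to
control $F$.

\begin{lemma}\label{lem:point}
There is an absolute constant $C$ such that every solution of polynomial growth
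satisfies
$$|F(z_0)|\le C\int D(z)\la z-z_0\ra^{-10}\,dz,\qquad z_0\in\reals^2 .$$
\end{lemma}

{\em Proof.} By translation and homogeneity, it suffices to assume that
$\int D\la z\ra^{-10}\le1$ and prove that $|F(0)|\lesssim1$. In this proof $W$ stands
for various functions of the form $C\la z\ra^C$. The constants may depend on the
order of the derivative being estimated, but not on $u$.

We use two elementary facts. First, a tempered function whose Fourier transform is
supported in a fixed compact set is reproduced by convolution with a fixed Schwartz
function. So if its $L^1$ norms on the balls of radii $\rho\ge1$ about the origin
are at most $\delta\rho^C$, then the function and each of its derivatives are
bounded by $\delta W$. This applies to solutions of polynomial growth, to their
products, and to their restrictions to lines.

Second, let $p$ be a solution of polynomial growth. Its Fourier transform
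$\hat p(x,\xi)$ with respect to $y$ is supported in $|\xi|\le1$, and
\begin{equation}\label{cauchy}
\hat p(x_0+x,\xi)=\cos(\kappa x)\,\hat p(x_0,\xi)+\frac{\sin\kappa x}{\kappa}\,\hat p_x(x_0,\xi),
\qquad\kappa=\sqrt{1-\xi^2}.
\end{equation}
The multipliers are entire in $\xi$. On $|\xi|\le1+(1+|x|)^{-2}$ each of their
derivatives is bounded by a polynomial in $|x|$. Cutting them off to this interval,
we see that if $|p|+|p_x|\le\delta W$ on a line $x=x_0$ with $|x_0|\le2$, then $p$ and
its derivatives are bounded by $\delta W$ in the plane.
\vspace{.05in}

{\em Step 1: the amplitude is almost constant.} Let $A$ be the mean of $\sqrt P$ over
$B_1$. Since $|\nabla\sqrt P|^2\le D$, Poincar\'e's inequality gives
$\|\sqrt P-A\|_{L^2(B_\rho)}\lesssim\rho^C$ for $\rho\ge1$. If $A$ is bounded by an absolute
constant, the interior estimates finish the proof. So let $A$ be large. Then the
$L^1(B_\rho)$ norms of $u$ and $P-A^2$ are $O(A\rho^C)$, whence
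\begin{equation}\label{step1}
|u|+|\nabla u|+|P-A^2|+|\nabla P|\le AW .
\end{equation}

{\em Step 2: the solution is almost a plane wave.} The mean of $u$ over the circle
$|z|=r$ is $u(0)J_0(r)$, so $u$ has a zero in $B_3$. Move the origin to this zero, and
direct the $x$-axis along $\nabla u$. The above estimates persist, and we now have to
show that $|F|\lesssim1$ on $B_3$. Put $v=u-A\sin x$. We claim that
\begin{equation}\label{step2}
|\nabla^jv|\le W,\qquad j\ge0 .
\end{equation}
Consider the segment $x=0$, $|y|\le A^\epsilon$. Here $\epsilon>0$ is so small that the
finitely many functions $W$ used on this segment are at most $A^{1/2}$. Move along the
segment from the origin, where $u=\varphi=0$. As long as $|u|\le A/2$, we have
$A/2\le|\nabla u|\le2A$, and so $|\nabla\varphi|\le W/A$ by \eqref{CR} and
\eqref{step1}. It follows in turn that $|\varphi|\le W/A$, $|u_y|\le W$ and
$|u|\le W$. Thus $|u|$ never reaches $A/2$, these bounds hold on the whole segment, and
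$$u_x=(P-u^2-u_y^2)^{1/2}=A+O(W)$$
there. So $|v|+|v_x|\le W$ on the segment. On the rest of the $y$-axis
$A\le|y|^{1/\epsilon}$, and the same bound, with a larger $W$, follows from
\eqref{step1}. The second fact now gives \eqref{step2}.
\vspace{.05in}

{\em Step 3: an improvement on two crests.} Let $x_*=\pm\pi/2$. We claim that
\begin{equation}\label{step3}
A\,|v_y(x_*,y)|\lesssim W+\int_{-3}^3D(x,y)\,dx .
\end{equation}
Fix $y$, and let $W_0=C(1+|y|)^C$ bound the first and second derivatives of $v$ for
$|x|\le3$. If $A\le100W_0$, then \eqref{step3} is trivial. Otherwise
$u_x=A\cos x+v_x$ vanishes at a point $x_1$ with $|x_1-x_*|\le2W_0/A$. Put
$q=|v_y(x_1,y)|\le W_0$. If $q>0$, then on the interval $|x-x_1|\le q/A$ we have
$$A/2\le|u_{xx}|\le2A,\quad|u_{xy}|\le A/100,\quad|u_x|\le2q,\quad q/2\le|u_y|\le2q .$$
Therefore on this interval
$$D\ge\frac{(u_xu_{xy}-u_yu_{xx})^2}{u_x^2+u_y^2}\ge\frac{(Aq/8)^2}{8q^2}=\frac{A^2}{512},$$
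and so $Aq\lesssim\int_{-3}^3D\,dx$. Since $|v_y(x_*,y)|\le q+2W_0^2/A$, we obtain
\eqref{step3}. Integrating it in $y$ and using the first fact, we conclude that
$p=v_y$ and its $y$-derivatives are bounded by $W/A$ on both lines $x=\pm\pi/2$.
\vspace{.05in}

{\em Step 4: conclusion.} By \eqref{cauchy},
$$\frac{\sin\pi\kappa}{\kappa}\,\hat p_x(-\pi/2,\xi)=\hat p(\pi/2,\xi)-\cos(\pi\kappa)\,\hat p(-\pi/2,\xi).$$
The only zero of $\kappa^{-1}\sin\pi\kappa$ on $-1\le\xi\le1$ is a double zero at
$\xi=0$. So $\xi^2\kappa/\sin\pi\kappa$ is smooth near $[-1,1]$, and
$|p_{xyy}|\le W/A$ on the line $x=-\pi/2$. Thus both Cauchy data of the solution
$p_{yy}=v_{yyy}$ on this line are bounded by $W/A$. Hence $|v_{yyyy}|\le W/A$ everywhere.
Finally,
$$F=A\sin x\cdot v_{yyyy}+v_{xxxx}v_{yyyy}-4v_{xxxy}v_{xyyy}+3v_{xxyy}^2,$$
and this is bounded on $B_3$ in view of \eqref{step2}. \qed

\section{Behavior at infinity}\label{sec:inf}

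Let $\omega(\alpha)=(\cos\alpha,\sin\alpha)$. The Fourier transform of a solution of
polynomial growth is a single layer on the unit circle, so
\begin{equation}\label{herglotz}
u(z)=\int g(\alpha)e^{iz\cdot\omega(\alpha)}d\alpha=2\pi\sum_ji^jc_jJ_j(r)e^{ij\theta}.
\end{equation}
Here $g=\sum c_je^{ij\alpha}$ is a distribution on the circle, which we call the
{\em density} of $u$, and integrals involving $g$ denote pairings. As $u$ is real,
$g(\alpha+\pi)=\overline{g(\alpha)}$. We need the standard bounds
\begin{equation}\label{bessel}
\int_0^R(J_j^2+J_j'^2)\,r\,dr\le CR,\qquad
|J_j(r)|\le(e/4)^{|j|}\quad\mbox{for}\quad0\le r\le|j|/2,
\end{equation}
with $C$ independent of $j$. The first is the inequality
$\int_{B_R}|u|^2\le CR\|g\|_{L^2}^2$ of \cite{AH} for $g=e^{ij\alpha}$, combined with
$2J_j'=J_{j-1}-J_{j+1}$. The second follows from $|J_j(r)|\le(r/2)^{|j|}/|j|!$.

\begin{theorem}\label{thm:far}
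Let $u$ satisfy \eqref{hyp}. Then $g$ belongs to the Sobolev space $H^s$ for every
$s<5/8$; in particular it is continuous. Moreover,
\begin{equation}\label{far}
\sqrt r\,u=\Re\big(h(\theta)e^{ir}\big)+o(1),\qquad r\to\infty,
\end{equation}
uniformly in $\theta$, where $h=2\sqrt{2\pi}\,e^{-i\pi/4}g$.
\end{theorem}

\begin{remark}
It follows that $\limsup N(R)/R=\infty$ for every solution which tends to zero but
is not $O(r^{-1/2})$.
\end{remark}

The next lemma uses the fact that two non-parallel unit vectors are determined, up to
order, by their sum. This observation goes back to the restriction theorems of
Fefferman and Zygmund \cite{Fef,Zyg}; it is applied to critical points on flat tori in
\cite[\S3.2]{XYZ}.

\begin{lemma}\label{lem:rec}
Let $u=o(r^{1/2})$, and suppose that the support of $g$ contains three points
distinct modulo $\pi$. Then there are a constant $C$ and a bounded function
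$\epsilon(\zeta)\ge0$, tending to zero at infinity, such that for all $z$ and $R\ge1$,
\begin{align}
\la z\ra^{1/2}|u(z)|&\lesssim1+\int_{|\zeta|\le C\la z\ra}|F(\zeta)|\,\la\zeta\ra^{-1/2}d\zeta,\label{rec1}\\
\frac1R\int_{B_R}u^2&\lesssim1+\int_{|\zeta|\le CR}|F(\zeta)|\,\epsilon(\zeta)\,d\zeta.\label{rec2}
\end{align}
\end{lemma}

{\em Proof.} By the interior estimates, $|F(\zeta)|\lesssim\la\zeta\ra$. Substitution of
\eqref{herglotz} in \eqref{defF} gives
$$F(\zeta)=\frac12\iint g(\alpha)g(\beta)\sin^4(\alpha-\beta)\,
e^{i\zeta\cdot(\omega(\alpha)+\omega(\beta))}d\alpha\,d\beta .$$
On the set where $\sin(\alpha-\beta)\ne0$, the map
$(\alpha,\beta)\mapsto\omega(\alpha)+\omega(\beta)$ has Jacobian of modulus
$|\sin(\alpha-\beta)|$, and the only other point with the same image is $(\beta,\alpha)$. So
Fourier inversion shows that for every smooth $a$ compactly supported in this set,
\begin{equation}\label{bilinear}
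\iint g(\alpha)g(\beta)\,a\,d\alpha\,d\beta=\frac1{4\pi^2}\int F(\zeta)
\iint\frac{a(\alpha,\beta)\,e^{-i\zeta\cdot(\omega(\alpha)+\omega(\beta))}}{|\sin(\alpha-\beta)|^3}
\,d\alpha\,d\beta\,d\zeta .
\end{equation}
The inner double integral is a Schwartz function of $\zeta$.

Fix a direction $\theta_0$. Choose $\alpha_1,\alpha_2$ in the support of $g$ and
$\delta>0$ so that the mutual distances of $\theta_0,\alpha_1,\alpha_2$ modulo $\pi$
exceed $6\delta$. Choose smooth functions $\chi_l$, supported within $\delta$ of
$\alpha_l$, with $\int g\chi_l=1$. Let $\rho_1+\rho_2=1$ be a smooth partition of
unity, where $\rho_l$ vanishes within $3\delta$ of $\alpha_l$ modulo $\pi$. Define
$$w(\zeta,\beta)=\frac1{4\pi^2}\sum_{l=1}^2\rho_l(\beta)
\int\frac{\chi_l(\alpha)\,e^{-i\zeta\cdot\omega(\alpha)}}{|\sin(\alpha-\beta)|^3}\,d\alpha .$$
Taking $a=\chi(\beta)\sum_l\chi_l(\alpha)\rho_l(\beta)$ in \eqref{bilinear}, we obtain for
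every smooth $\chi$
\begin{equation}\label{linear}
\int g\chi=\int F(\zeta)V_\chi(\zeta)\,d\zeta,\qquad
V_\chi(\zeta)=\int\chi(\beta)w(\zeta,\beta)e^{-i\zeta\cdot\omega(\beta)}d\beta .
\end{equation}
By the method of stationary phase,
\begin{equation}\label{wbound}
|\partial_\beta^jw(\zeta,\beta)|\le C_j\la\zeta\ra^{-1/2},\qquad j\ge0 .
\end{equation}
Call a quantity {\em negligible} if it is $O(\la\zeta\ra^{-n})$ for every $n$, uniformly
in the other variables. The $l$-th term of $w$ is negligible unless $\arg\zeta$ is
within $2\delta$ of $\alpha_l$ modulo $\pi$. Hence $w$ and its $\beta$-derivatives are
negligible in each of the following cases:
\begin{itemize}
\item[i)] $\arg\zeta$ is within $2\delta$ of $\theta_0$;
\item[ii)] $\beta$ is within $\delta$ of $\arg\zeta$ modulo $\pi$.
\end{itemize}

To prove \eqref{rec1}, let $|\arg z-\theta_0|<\delta$ and
$\chi(\beta)=e^{iz\cdot\omega(\beta)}$, so that $\int g\chi=u(z)$. Stationary phase in
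$\beta$ gives $|V_\chi(\zeta)|\lesssim\la\zeta\ra^{-1/2}\la z-\zeta\ra^{-1/2}$. In case i) the
first factor can be replaced by $\la\zeta\ra^{-1}$, and we use
$\la z\ra\le\la\zeta\ra\la z-\zeta\ra$. Otherwise $\la z-\zeta\ra\gtrsim\la z\ra$. So in
both cases
\begin{equation}\label{kernel}
|V_\chi(\zeta)|\lesssim\la\zeta\ra^{-1/2}\la z\ra^{-1/2}.
\end{equation}
If $|\zeta|\ge C\la z\ra$ with $C$ large, the phase $(z-\zeta)\cdot\omega(\beta)$ has
derivative of order $|\zeta|$ whenever $\beta$ is at distance at least $\delta/2$ from
$\arg\zeta$ modulo $\pi$. By ii) and integration by parts, $V_\chi$ is then negligible,
and this region contributes $O(\la z\ra^{-1})$ to \eqref{linear}. This proves \eqref{rec1}
in our sector. Finitely many such sectors cover the plane.

To prove \eqref{rec2}, let $\overline\chi$ be the Fej\'er mean of $g$ of order
$n=\lceil4R\rceil$. The coefficients $c_j$ grow at most polynomially, so by \eqref{bessel}
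$$\frac1R\int_{B_R}u^2\lesssim1+\sum_{|j|\le2R}|c_j|^2\lesssim1+\int g\chi .$$
Now $\chi$ is a trigonometric polynomial of degree at most $n$, with coefficients bounded by
a fixed power of $R$. The same integration by parts, with the phases
$j\beta-\zeta\cdot\omega(\beta)$, shows that $V_\chi$ is negligible for $|\zeta|\ge CR$.

Since the Fej\'er kernel is positive, $U(\zeta)=\int\chi(\beta)e^{-i\zeta\cdot\omega(\beta)}d\beta$
is an average of rotations of $u$. Thus $|U(\zeta)|\le M(|\zeta|)$, where
$M(r)=\max_{B_r}|u|$. For fixed $\zeta$, extend $w(\zeta,\cdot)$ from the unit circle to the
plane by means of a fixed radial cutoff, and write it as a Fourier integral. By
\eqref{wbound} we get
$$|V_\chi(\zeta)|\lesssim\la\zeta\ra^{-1/2}\int|U(\zeta+t)|\la t\ra^{-10}dt
\le\la\zeta\ra^{-1/2}\int M(|\zeta|+|t|)\la t\ra^{-10}dt .$$
We take the last expression as $\epsilon(\zeta)$. It does not depend on $R$, and it tends
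to zero by dominated convergence. Now \eqref{rec2} follows from \eqref{linear}. \qed
\vspace{.1in}

{\em Proof of Theorem \ref{thm:far}.} Suppose first that the support of $g$ has at most two
points modulo $\pi$. Then $u$ is a sum of at most four exponentials with polynomial
coefficients. Each term is a convolution of $u$ with a Schwartz function, hence is
$O(r^{1/2})$, so the coefficients are constant. Then $u$ is doubly periodic and
$N(R)\gtrsim R^2$, contrary to \eqref{hyp}. Therefore Lemma \ref{lem:rec} applies.

Let $K$ run through $1,2,4,\ldots$, and put
$$E_K=\{K\le\la\zeta\ra<2K\},\qquad f(K)=\int_{E_K}|F|,\qquad
b(R)=1+\sum_{K\le R}K^{-1/2}f(K).$$
We integrate the inequality of Lemma \ref{lem:point} over $E_K$. As $D\lesssim\la z\ra$, the
points outside the annulus $K/4\le|z|\le4K$ contribute $O(1)$. So Lemma \ref{lem:energy} gives
\begin{equation}\label{fK}
f(K)\lesssim1+\sum_{z_j\in E_K^*}u(z_j)^2+\frac1K\int_{E_K^*}u^2 .
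\end{equation}
By \eqref{rec1},
\begin{equation}\label{ub}
|u(z)|\lesssim\la z\ra^{-1/2}\,b(C\la z\ra).
\end{equation}
Together with the last condition in \eqref{hyp}, this shows that the sum in \eqref{fK} is
$o(K^{1/2})\,b(CK)$. By \eqref{rec2} and the trivial bound $f(L)\le L^{1/2}b(L)$, the last
term in \eqref{fK} is at most a constant times
$$1+b(CK)\sum_{L\le CK}L^{1/2}\sup_{E_L}\epsilon=o(K^{1/2})\,b(CK),$$
where $L$ also runs through the powers of $2$. Consequently
\begin{equation}\label{recur}
b(R)\le1+\sum_{K\le R}\epsilon_K\,b(CK),\qquad\epsilon_K\to0 .
\end{equation}

We know that $b(R)\lesssim R^3$. For $t>0$ put $\lambda(R)=R^{1/8}+tR^3$, so that
$X=\sup_{R\ge1}b/\lambda$ is finite. We have $\sum_{K\le R}\lambda(CK)\le C_1\lambda(R)$, with
$C_1$ independent of $t$. Separating in \eqref{recur} the finitely many terms with
$\epsilon_K>1/(2C_1)$, we get $b\le C_2+X\lambda/2$, with $C_2$ independent of $t$. Hence
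$X\le2C_2$, and letting $t\to0$ we obtain $b(R)\lesssim R^{1/8}$.

Now \eqref{ub} gives $|u|\lesssim\la z\ra^{-3/8}$. Since $N(R)=O(R)$, \eqref{fK} gives
$f(K)\lesssim K^{1/4}$, so $b$ is bounded. One more application of \eqref{ub} and \eqref{fK}
yields
\begin{equation}\label{final}
|u(z)|\lesssim\la z\ra^{-1/2},\qquad|F(z)|\lesssim\la z\ra^{-1},\qquad f(K)\lesssim1 .
\end{equation}

Fix $\theta_0$ and the corresponding function $w$. By \eqref{linear},
$$g=\sum_Kg_K,\qquad g_K(\beta)=\int_{E_K}F(\zeta)w(\zeta,\beta)e^{-i\zeta\cdot\omega(\beta)}d\zeta .$$
The functions $g_K$ are smooth and $|g_K|\lesssim K^{-1/2}$, so the series converges uniformly.
Expanding the square and using stationary phase in $\beta$, we find for $j=0,1$
$$\|g_K^{(j)}\|_{L^2}^2\lesssim K^{2j-1}\int_{E_K}\int_{E_K}
\frac{|F(\zeta)||F(\zeta')|}{\la\zeta-\zeta'\ra^{1/2}}\,d\zeta'd\zeta\lesssim K^{2j-5/4}.$$
In the last step we used $|F(\zeta')|\lesssim1/K$ for $|\zeta-\zeta'|\le K^{1/2}$, and
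$f(K)\lesssim1$ for the remaining $\zeta'$. Thus $\|g_K\|_{H^s}\lesssim K^{s-5/8}$ for
$0\le s\le1$, and $g\in H^s$ for $s<5/8$.

Let $u_K$ be given by \eqref{herglotz} with the density $g_K$. For each fixed $K$, stationary
phase gives
$$\sqrt r\,u_K=\sqrt{2\pi}\left(g_K(\theta)e^{i(r-\pi/4)}+g_K(\theta+\pi)e^{-i(r-\pi/4)}\right)+o(1),$$
uniformly in $\theta$. By \eqref{kernel} and \eqref{final}, $\sqrt r\,|u_K|\lesssim K^{-1/2}$ in
the sector $|\theta-\theta_0|<\delta$. So we may sum over $K$, and obtain \eqref{far} in this
sector. Since $\theta_0$ was arbitrary, the theorem is proved. \qed

\section{Number of local extrema}\label{sec:count}

In this section we derive \eqref{sharp} from Theorem \ref{thm:far}. The function $h$ is
continuous and not identically zero, and
\begin{equation}\label{sym}
h(\theta+\pi)=-i\,\overline{h(\theta)} .
\end{equation}
In particular, $|h|$ has period $\pi$. If $|h|$ is not constant, its maxima produce rows of
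extrema of $u$, as they do for the smooth densities in \cite{EPR}. If $|h|$ is constant, we have
to find the next term in the height of the crests. We then argue as in the classical proof of
the four vertex theorem.
\vspace{.1in}

{\em Proof of Theorem \ref{thm3}.}

{\em Case i): $|h|$ is not constant.} Fix $c$ with $\min|h|<c<\max|h|$. Let
$(\theta_1,\theta_2)$ be a component of $\{|h|>c\}$; its length is less than $\pi$. Write
$h=|h|e^{i\psi}$ on $[\theta_1,\theta_2]$ with continuous $\psi$. For large integers $k$, the
regions
$$\Omega_k=\{\theta_1\le\theta\le\theta_2,\ |r+\psi(\theta)-k\pi|\le\pi/2\}$$
have disjoint interiors, and $r=k\pi+O(1)$ on $\Omega_k$. By \eqref{far},
$\sqrt{k\pi}\,|u|\le c+o(1)$ on $\partial\Omega_k$, while the maximum of $\sqrt{k\pi}\,|u|$ over
$\Omega_k$ tends to a limit greater than $c$. So $u$ has a local extremum inside $\Omega_k$ for
every large $k$. The same is true in the opposite sector, and \eqref{sharp} follows.
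\vspace{.1in}

{\em Case ii): $|h|$ is constant.} We normalize $|h|=1$. By \eqref{sym}, the winding number of
$h$ equals its own negative. Hence $h=e^{i\psi}$, where $\psi$ is a real continuous function on
the circle, and $\psi\in H^s$ for a fixed $s\in(1/2,5/8)$.

Let $z=r\omega(\theta)$. By \eqref{far}, the function
$\sqrt r\,u(z+\zeta)-\cos(r+\psi(\theta)+\zeta\cdot\omega(\theta))$, which solves \eqref{helm}
in $\zeta$, tends to zero uniformly on $|\zeta|\le1$ as $r\to\infty$. So do its derivatives at
$\zeta=0$. Therefore
\begin{equation}\label{deriv}
\begin{gathered}
\sqrt r\,u_r=-\sin(r+\psi)+o(1),\qquad\sqrt r\,u_{rr}=-\cos(r+\psi)+o(1),\\
\sqrt r\,(|u_\theta|+|u_{r\theta}|)=o(r).
\end{gathered}
\end{equation}
Thus for large $k$ the derivative $u_r$ has exactly one zero $r_k(\theta)$ in the interval
$|r+\psi(\theta)-k\pi|<1$, and this zero is the maximum point of $|u|$ on the interval. By the
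implicit function theorem, $\Gamma_k=\{r=r_k(\theta)\}$ is a closed analytic curve, and
$$r_k=k\pi-\psi+o(1),\qquad r_k'=o(k).$$
Put $p_k(\theta)=u(r_k(\theta),\theta)^2$. Then $k\pi p_k\to1$ uniformly, and each local
maximum of $p_k$ gives a local extremum of $u$ on $\Gamma_k$. It suffices to show that $p_k$ has
at least two local maxima for every large $k$.

Suppose that $p_k$ has only one local maximum for infinitely many $k$. From now on we consider
only these $k$, and write $R=k\pi$. We claim that the functions $f_k=R(Rp_k-1)$ satisfy
\begin{equation}\label{claim}
\int\sigma f_k\,d\theta\to\int(\sigma+\sigma'')\psi\,d\theta
\end{equation}
for every smooth function $\sigma(\theta)$.

The function $v=\sqrt r\,u$ satisfies $v_{rr}+v+(v_{\theta\theta}+v/4)/r^2=0$. A direct
computation shows that the form
$$\Phi=\sigma\left[\Big(v^2+v_r^2-\frac{v_\theta^2}{r^2}\Big)d\theta-\frac{2v_rv_\theta}{r^2}\,dr\right]$$
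has $d\Phi=H\,dr\wedge d\theta$, where
$$H=\frac{2\sigma'v_rv_\theta}{r^2}-\frac{\sigma vv_r}{2r^2}+\frac{2\sigma v_\theta^2}{r^3}.$$
By \eqref{far} and \eqref{deriv}, the integral of $\Phi$ over a large circle tends to
$\int\sigma\,d\theta$, and $H=o(1/r)$. Since $r_k=R+O(1)$, Stokes' theorem gives
\begin{equation}\label{stokes}
\int_{\Gamma_k}\Phi=\int\sigma\,d\theta-\int_R^\infty\!\!\int H\,d\theta\,dr+o(1/R).
\end{equation}

The second term of $H$ contributes $O(R^{-2})$, by integration by parts in $r$. By
\eqref{herglotz} and \eqref{bessel}, the contribution of the third term is at most a constant
times
$$\sum_jj^2|c_j|^2\int_R^\infty\frac{J_j(r)^2}{r^2}\,dr
\lesssim\sum_j\frac{j^2|c_j|^2}{\max(R,|j|)^2}\lesssim R^{-2s}=o(1/R).$$
For the first term, let $v^0=\cos(r+\psi)=\Re(he^{ir})$. Each Fourier coefficient, with respect
to $\theta$, of $v-v^0$ and of $v_r-v_r^0$ tends to zero as $r\to\infty$. By \eqref{bessel}, the
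mean square of the $j$-th coefficient over $\rho\le r\le2\rho$ is $O(|c_j|^2+|c_{-j}|^2)$,
uniformly in $\rho\ge1$. So by dominated convergence
$$\frac1\rho\int_\rho^{2\rho}\left(\|v-v^0\|_{H^{1/2}}^2+\|v_r-v_r^0\|_{H^{1/2}}^2\right)dr\to0,
\qquad\rho\to\infty .$$
The bilinear form $(q_1,q_2)\mapsto\int\sigma'q_1q_2'\,d\theta$ is bounded on $H^{1/2}$. Hence we
may replace $v$ by $v^0$ in the first term of $H$, at the cost of $o(1/R)$ in \eqref{stokes}. We
have
$$2\int\sigma'v_r^0v_\theta^0\,d\theta=-\int\sigma''\Big(\psi-\frac12\sin(2r+2\psi)\Big)d\theta .$$
This is an integration by parts when $\psi$ is smooth, and both sides depend continuously on
$\psi\in H^s$. After division by $r^2$ and integration in $r$, the oscillating term gives
$O(R^{-2})$. Altogether,
\begin{equation}\label{rhs}
\int_{\Gamma_k}\Phi=\int\sigma\,d\theta+\frac1R\int\sigma''\psi\,d\theta+o(1/R).
\end{equation}

Now we compute the left side directly. On $\Gamma_k$ we have $u_r=0$, so $v_r=O(1/R)$. As
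$v_\theta$ and $r_k'$ are $o(R)$, both terms of $\Phi$ containing $v_r$ contribute $o(1/R)$. Also
$|v_\theta|=\sqrt{r_k}\,|(\sqrt{p_k})'|$ on $\Gamma_k$. Since $p_k$ has only one local maximum,
the total variation of $\sqrt{Rp_k}$ is twice its oscillation, which tends to zero. Hence
$\int_{\Gamma_k}|v_\theta|\,d\theta=o(1)$, and
$\int_{\Gamma_k}v_\theta^2r^{-2}d\theta=o(1/R)$. In the remaining term,
$$v^2=r_kp_k=Rp_k-\psi/R+o(1/R).$$
Comparison with \eqref{rhs} proves \eqref{claim}.

Taking $\sigma=e^{\pm i\theta}$ in \eqref{claim}, we see that
\begin{equation}\label{first}
\int\ell f_k'\,d\theta\to0
\end{equation}
uniformly over trigonometric polynomials $\ell$ of degree at most $1$ with bounded coefficients.
The derivative $f_k'$ changes sign at exactly two points $a_k$ and $b_k$. Put
$$\ell_k(\theta)=\pm\sin\frac{\theta-a_k}2\,\sin\frac{\theta-b_k}2,$$
with the sign chosen so that $\ell_kf_k'\ge0$. This is a trigonometric polynomial of degree $1$,
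whose coefficients at $e^{\pm i\theta}$ have modulus $1/4$. For a fixed integer $j$, division
with remainder gives $e^{ij\theta}=q_k\ell_k+\tilde\ell_k$, where $\tilde\ell_k$ has degree at
most $1$, and $q_k,\tilde\ell_k$ are bounded uniformly in $k$. Therefore, by \eqref{first},
$$\Big|\int e^{ij\theta}f_k'\,d\theta\Big|\le\max|q_k|\int\ell_kf_k'\,d\theta
+\Big|\int\tilde\ell_kf_k'\,d\theta\Big|\to0 .$$
In view of \eqref{claim}, this means that $j(1-j^2)\int e^{ij\theta}\psi\,d\theta=0$ for every
$j$. So $\psi(\theta)=c+z_0\cdot\omega(\theta)$ for some $c\in\reals$ and $z_0\in\reals^2$. By
\eqref{herglotz}, $u$ is then a constant multiple of $J_0(|z+z_0|)$. This function has whole
circles of local extrema, contrary to \eqref{hyp}.

Thus every curve $\Gamma_k$ with large $k$ carries at least two local extrema, and
\eqref{sharp} follows. \qed

\end{document}
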